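\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smooth quasihyperbolic geodesics]{The Banach Spaces with Smooth Quasihyperbolic Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all quasihyperbolic geodesics in a Banach space are $C^1$ if and only if the dual norm is Fr\'echet differentiable. In particular, they are $C^1$ in every uniformly convex space, whatever its modulus of convexity. We also show that a Banach space is reflexive if and only if its half-spaces are geodesic, which proves a conjecture of Rasila and Talponen, and that uniqueness of geodesics under all strictly convex renormings characterizes the Radon--Nikod\'ym property. For H\"older weights we weaken the known Dini condition on the modulus of convexity by an exponential, and we show that uniform convexity alone is not enough.
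\end{abstract}

\maketitle

\section{Introduction}

The quasihyperbolic metric of a domain is obtained by dividing the length element by the distance to the boundary. It goes back to Gehring and Palka \cite{GP}. In domains of $\R^n$, geodesics exist by a theorem of Gehring and Osgood \cite{GO}, and Martin \cite{Martin} proved that they are $C^{1,1}$. Hilbert spaces were treated by V\"ais\"al\"a \cite{V07}. For recent progress in the Euclidean case, see \cite{IP}.

In a Banach space the behaviour of geodesics depends on the norm. V\"ais\"al\"a \cite{V05} showed that convex domains in reflexive spaces are geodesic. Geodesics in convex domains are unique if the space is uniformly convex, by Martio and V\"ais\"al\"a \cite{MV}, and more generally if it is strictly convex and has the Radon--Nikod\'ym property (RNP), by Rasila and Talponen \cite[Theorem 2.1]{RT}.

Rasila and Talponen also proved that geodesics are $C^1$ when the modulus of convexity $\delta_X$ has power type. Their theorem \cite[Theorem 3.1]{RT} allows any H\"older continuous weight, and they record that V\"ais\"al\"a had independently found a similar result. Rasila, Talponen and Zhang \cite{RTZ} relaxed the assumption on the weight while keeping the power type. De Pauw, Lemenant and Millot \cite{DLM}, working with almost minimizing sets in separable spaces, replaced the power type by the Dini condition
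\begin{equation}\label{eq:dini}
\sum_n\delta_X^{-1}(2^{-n})<\infty .
\end{equation}
For strictly convex planes with a $C^2$ norm they obtained differentiability without \eqref{eq:dini}. Related finite-dimensional results are in \cite{LY}.

Our main result, Theorem \ref{thm:main}, gives a necessary and sufficient condition: \emph{every quasihyperbolic geodesic in every domain of $X$ is $C^1$ if and only if the norm of $X^*$ is Fr\'echet differentiable.} This covers all uniformly convex spaces, all strictly convex spaces of finite dimension, and all reflexive locally uniformly convex spaces. In every other Banach space, some convex domain contains a geodesic which is not even differentiable. For spaces of power type we obtain the optimal H\"older exponent of the tangent. The sufficiency proof estimates the functional that norms the tangent, and this functional is Lipschitz along the geodesic. Most of the work lies in the necessity.

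We also determine the role of the hypotheses in the existence and uniqueness theorems. It was conjectured in \cite[Section 2]{RT} that a strictly convex space whose half-spaces are all geodesic must be reflexive. The corresponding question for convex domains is \cite[Problem 4.2]{RTZ}. Theorem \ref{thm:exist} answers both affirmatively, without strict convexity. Theorem \ref{thm:unique} shows that every strictly convex space without the RNP has a strictly convex renorming in which uniqueness fails.

Finally, Theorem \ref{thm:holder} treats weights that are only H\"older continuous. There $2^{-n}$ can be replaced by $2^{-2^n}$ in \eqref{eq:dini}, but some condition on $\delta_X$ is needed even in the plane.

\subsection{Preliminaries}

Throughout, $X$ is a real Banach space with $\dim X\ge2$, closed unit ball $B_X$ and unit sphere $S_X$. A domain is a nonempty connected open set $\Omega\subsetneq X$, and we write $d(x)=\dist(x,\partial\Omega)$. A \emph{weight} is a continuous function $w\colon\Omega\to(0,\infty)$. All paths are rectifiable, and
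\[
\ell_w(\gamma)=\int_\gamma w\,ds .
\]
A \emph{$w$-geodesic} minimizes $\ell_w$ among the paths in $\Omega$ with the same endpoints. The weight $1/d$ gives the quasihyperbolic geodesics and the quasihyperbolic distance $k_\Omega$. A domain is \emph{geodesic} if any two of its points are joined by a quasihyperbolic geodesic. Smoothness and differentiability refer to the parametrization by norm length. For $g\in X^*\setminus\{0\}$, the half-space $\{1+g>0\}$ has $d=(1+g)/\|g\|$.

The modulus of convexity and its inverse are
\begin{align*}
\delta_X(\eps)&=\inf\{1-\|x+y\|/2:\ x,y\in B_X,\ \|x-y\|\ge\eps\},\\
\delta_X^{-1}(t)&=\sup\{\eps\in[0,2]:\ \delta_X(\eps)\le t\}.
\end{align*}
The infimum is unchanged if one requires $x,y\in S_X$ and $\|x-y\|=\eps$. The space has \emph{power type} $q$ if $\delta_X(\eps)\ge c\eps^q$ for some $c>0$.

We call $X$ \emph{strongly convex} if, for each $f\in S_{X^*}$, every sequence $u_n\in B_X$ with $f(u_n)\to1$ converges in norm. By results of \v Smulian and of Fan and Glicksberg \cite{FG}, see \cite[Chapter 5]{Meg}, each of the following is equivalent to strong convexity:
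\begin{itemize}
\item the norm of $X^*$ is Fr\'echet differentiable away from the origin;
\item $X$ is reflexive and strictly convex, and weakly convergent sequences in $S_X$ with limit in $S_X$ converge in norm.
\end{itemize}

If $X$ is reflexive and strictly convex, each $f\ne0$ in $X^*$ attains its norm at a single point $u(f)\in S_X$. By weak compactness, $u_n\in B_X$ and $f(u_n)\to\|f\|$ imply $u_n\to u(f)$ weakly. Hence $f\mapsto u(f)$ is norm-to-weak continuous, and it is the G\^ateaux derivative of the dual norm. If $X$ is strongly convex, this map is norm-to-norm continuous.

We use the following classical results. A space has the RNP if and only if every Lipschitz map of an interval into it is differentiable a.e.\ \cite[Chapter 5]{BL}. Reflexive spaces have the RNP, and for them $L^1([0,L];X)^*=L^\infty([0,L];X^*)$ \cite{DU}. James's theorem says that $X$ is reflexive if every functional attains its norm \cite{Meg}. Ekeland's principle \cite{Ek} says that if $\Phi$ is continuous and bounded below on a Banach space and $\eps>0$, then some point $a$ satisfies $\Phi(a+h)\ge\Phi(a)-\eps\|h\|$ for all $h$.

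\section{Existence and uniqueness of geodesics}

Reflexivity can be detected with a single pair of points.

\begin{theorem}\label{thm:exist}
Let $x,y\in X$ be distinct. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is reflexive.
\item[(b)] Every convex domain in $X$ is geodesic.
\item[(c)] Every open half-space in $X$ is geodesic.
\item[(d)] In every open half-space containing $x$ and $y$, these two points are joined by a quasihyperbolic geodesic.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) is V\"ais\"al\"a's theorem \cite[Theorem 2.1]{V05}. For the converse we regard the distance from $x$ to $y$ as a function of the half-space and apply a version of James's theorem. A version for convex functions is given by Moors and White \cite[Section 4.3]{MW}. Our function is not known to be convex, so we prove a version with a quadratic error term. Steps 2 and 3 below adapt the method of James and Pryce \cite{Pryce}, as presented in \cite{MW}.

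\begin{lemma}\label{lem:james}
Let $Y$ be a Banach space, and suppose that $\Psi\colon Y^*\to\R$ has the following properties.
\begin{enumerate}
\item[(i)] $\Psi(f)/\|f\|\to\infty$ as $\|f\|\to\infty$.
\item[(ii)] $\Psi$ is weak$^*$ lower semicontinuous on bounded sets.
\item[(iii)] For each $R\ge1$ there is $C>0$ such that, whenever $\|f\|\le R$, some $y_f\in Y$ with $\|y_f\|\le C$ satisfies
\[
\Psi(g)\ge\Psi(f)+(g-f)(y_f)-C\|g-f\|^2\qquad\text{for }\|g\|\le R.
\]
\end{enumerate}
Then $Y$ is reflexive.
\end{lemma}

\begin{proof}
By (iii), $\Psi$ is Lipschitz on bounded sets. Suppose that $Y$ is not reflexive. All closures of subsets of $Y^*$ below are weak$^*$ closures.

\emph{Step 1.} Choose a separable nonreflexive closed subspace $Y_0\subset Y$ and $z\in Y_0^{\perp\perp}\subset Y^{**}$ with $\dist(z,Y_0)>2$. Let $E_n$ be increasing finite-dimensional subspaces with dense union in $Y_0$. The norm of $z$ on $E_n^\perp$ is $\dist(z,E_n)>2$. So there are $f_n\in E_n^\perp$ in the ball $B=\frac12B_{Y^*}$ with $z(f_n)=1$. Put
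\[
F_n=\conv\{f_k:k\ge n\},\qquad K_0=\bigcap_n\overline{F_n}\ne\emptyset .
\]
Elements of $K_0$ vanish on $Y_0$, so $z=0$ on $K_0$. Ekeland's principle, applied to $\Psi-z$, gives $a_0\in Y^*$ such that
\begin{equation}\label{eq:ekeland}
\Psi(a_0+h)\ge\Psi(a_0)+z(h)-\tfrac14\|h\|\qquad(h\in Y^*).
\end{equation}

\emph{Step 2.} We find decreasing nonempty convex sets $A_n\subset F_n$ such that, with $K=\bigcap_n\overline{A_n}$,
\begin{equation}\label{eq:stable}
\omega\mapsto\Psi(a_0+g-\lambda\omega)\ \text{ is constant on }K
\end{equation}
for all $g\in\operatorname{span}\{f_k\}$ and $\lambda\in\R$. By continuity it suffices to treat rational $\lambda$ and rational combinations $g$. List the resulting functions of $\omega\in B$ as $\Phi_1,\Phi_2,\dots$, each occurring infinitely often.

Let $W_0=B$. Suppose that $W_{j-1}$ is a convex, relatively weak$^*$ open subset of $B$ meeting $K_0$. Let $M_j$ be the supremum of $\Phi_j$ on $W_{j-1}\cap K_0$. By (ii), there is a set $W_j$ of the same kind with
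\[
\overline{W_j}\subset\{\omega\in W_{j-1}:\ \Phi_j(\omega)>M_j-1/j\}.
\]
Put $A_n=W_n\cap F_n$. This set is nonempty because $W_n$ meets $\overline{F_n}$. The set $K$ is nonempty by compactness, and $K\subset K_0\cap\overline{W_j}$. Thus $M_j-1/j<\Phi_j\le M_j$ on $K$, which proves \eqref{eq:stable}.

\emph{Step 3.} Fix $\omega_0\in K$ and put $H_n=A_n-\omega_0$. Each $h\in H_n$ satisfies $\|h\|\le1$ and $z(h)=1$. Take $C$ from (iii) for $R=\|a_0\|+1$. Let $t_n=t/n!$, with $t>0$ so small that $(2C+1)\sum t_n\le\frac14$. Inductively, put
\[
\theta_n=\inf_{h\in H_n}\frac{\Psi(a_{n-1}+t_nh)-\Psi(a_{n-1})}{t_n},
\]
and choose $h_n\in H_n$ so that $a_n=a_{n-1}+t_nh_n$ satisfies
\[
\Psi(a_n)\le\Psi(a_{n-1})+t_n\theta_n+t_nt_{n+1}.
\]
By \eqref{eq:ekeland}, $\theta_1\ge\frac34$. We claim that $\theta_{n+1}\ge\theta_n-(2C+1)t_n$.

Given $h\in H_{n+1}$, let
\[
h'=\frac{t_nh_n+t_{n+1}h}{t_n+t_{n+1}}\in H_n,\qquad b=a_{n-1}+t_nh'.
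\]
Then $\Psi(b)\ge\Psi(a_{n-1})+t_n\theta_n\ge\Psi(a_n)-t_nt_{n+1}$. Condition (iii), with $f=b$ and $g=a_{n-1}$, gives $h'(y_b)\ge\theta_n-Ct_n$. We use it again with $g=b+t_{n+1}h'=a_n+t_{n+1}h$ and get
\begin{align*}
\Psi(a_n+t_{n+1}h)&\ge\Psi(b)+t_{n+1}(\theta_n-2Ct_n)\\
&\ge\Psi(a_n)+t_{n+1}\bigl(\theta_n-(2C+1)t_n\bigr).
\end{align*}
This proves the claim. Hence $\theta_n\ge\frac12$, and $\Psi(a_n)-\Psi(a_{n-1})\ge t_n/2$ for every $n$.

\emph{Step 4.} Write $h_n=g_n-\omega_0$, and let $\omega\in K$ be a weak$^*$ cluster point of $(g_n)$. Put
\[
b_n=a_0+\sum_{k\le n}t_k(g_k-\omega),\qquad b_\infty=\lim_nb_n .
\]
By \eqref{eq:stable}, $\Psi(b_n)=\Psi(a_n)$. Therefore $\Psi(b_\infty)-\Psi(b_{n-1})\ge t_n/2$. Moreover, $b_\infty-b_{n-1}=t_n(g_n-\omega)+o(t_n)$ in norm. Condition (iii) at $f=b_\infty$ now yields
\[
\liminf_n\,(g_n-\omega)(y_{b_\infty})\ge\tfrac12 .
\]
Since $y_{b_\infty}\in Y$, this contradicts the choice of $\omega$.
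\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Only (d)$\Rightarrow$(a) remains. After a similarity we may assume that $x=0$ and $\|y\|=1$. Let $Y=X/\R y$, so that $Y^*=\{f\in X^*:f(y)=0\}$. For $f\in Y^*$ and a path $\gamma$ from $0$ to $y$, put
\[
F_\gamma(f)=\int_\gamma\frac{ds}{1+f}
\]
if $1+f>0$ on $\gamma$, and $F_\gamma(f)=\infty$ otherwise. Define
\[
\Psi(f)=\sup_\gamma F_\gamma(f)^{-2}.
\]
The supremum is attained for $f\ne0$ by (d), and for $f=0$ by the segment $[0,y]$. This segment also shows that $\Psi\ge1$. Along the first unit of length of any $\gamma$ we have $1+f\le1+\|f\|$, so $\Psi(f)\le(1+\|f\|)^2$. We check the hypotheses of Lemma \ref{lem:james}.

Let $\|f\|=M>0$, and choose $v\in X$ with $\|v\|\le2$ and $f(v)=M$. The polygon with vertices $0,v,v+y,y$ has
\[
F_\gamma(f)\le\frac{4\log(1+M)}{M}+\frac1{1+M}.
\]
This gives (i).

A bounded weak$^*$ convergent net converges uniformly on the compact image of $\gamma$. Hence each $F_\gamma^{-2}$ is weak$^*$ lower semicontinuous on bounded sets, and (ii) follows.

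For (iii), let $\|f\|\le R$, and let $\gamma$ attain the supremum. Denote its length by $L\ge1$. Since $F_\gamma(f)\le1$, we have $|\log(1+f)|\le R$ on $\gamma$. Since $1+f(\gamma(s))\le1+Rs$ at arc length $s$, we also have $\log(1+RL)\le R$, so $L\le e^R$. Consequently, on the ball $\|g-f\|\le\frac12e^{-2R}$, the function $F_\gamma(g)$ is smooth and bounded away from zero, and its first two derivatives are bounded. All these bounds depend only on $R$. The derivative of $F_\gamma^{-2}$ at $f$ is evaluation at
\[
2F_\gamma(f)^{-3}\int_0^L\frac{\gamma(s)}{(1+f(\gamma(s)))^2}\,ds\in X.
\]
Let $y_f$ be the class of this vector in $Y$. We have $\Psi\ge F_\gamma^{-2}$, with equality at $f$, so Taylor's formula gives the inequality in (iii) on the small ball. Since $\Psi$ is bounded on bounded sets, the inequality holds for all $\|g\|\le R$ after increasing $C$.

Thus $Y$ is reflexive, and so is $X$.
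\end{proof}

We turn to uniqueness.

\begin{theorem}\label{thm:unique}
Suppose that $X$ admits an equivalent strictly convex norm. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has the RNP.
\item[(b)] For every equivalent strictly convex norm, two points of a convex domain are joined by at most one quasihyperbolic geodesic.
\item[(c)] The same holds for half-spaces.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) is \cite[Theorem 2.1]{RT}. For the converse we construct a strictly convex ball whose weak$^*$ closure has segments in prescribed directions. The idea of hiding segments outside the space comes from Morris \cite{Morris}.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Suppose that $X$ fails the RNP. We show that (c) fails. Write $X=\R^2\oplus Y$, and let $|\cdot|$ be the Euclidean norm of $\R^2$. There is a Lipschitz map $\xi\colon[0,1]\to Y$ which is not a.e.\ differentiable. Let $Y_0$ be the closed span of its range. Choose a separable norming subspace $Z\subset Y_0^*$, and regard $Y_0$ as a subspace of $Z^*$.

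The map $\xi$ has a.e.\ a bounded, weak$^*$ measurable weak$^*$ derivative $\zeta(t)\in Z^*$. The weak$^*$ integral of $\zeta$ over an interval belongs to $Y_0$. By approximation, so does its integral over any measurable set. The functions $\|\zeta(t)-y\|$, $y\in Y_0$, are measurable, so the set $\{t:\zeta(t)\notin Y_0\}$ is measurable. It is not null, since otherwise $\zeta$ would be Bochner integrable and $\xi$ would be a.e.\ differentiable. By Lusin's theorem, it contains a compact set $E\subset(0,1)$ of positive measure on which $\zeta$ is weak$^*$ continuous.

Redefine $\zeta$ to be zero on $[0,1]\setminus E$. Extend it to $[0,2]$ by $\zeta(2-t)=-\zeta(t)$, and replace $E$ by $E\cup(2-E)$. For $t\in[0,2]$ put
\[
\eta(t)=\int_0^t\zeta\in Y_0,\qquad \beta(t)=\bigl(-\cos(t+\tfrac12),\,\sin(t+\tfrac12)\bigr).
\]
Then $\eta(0)=\eta(2)=0$ and $\eta\not\equiv0$. The path $\beta$ is a geodesic of the hyperbolic upper half-plane, and the unit vectors $\pm\beta'(t)$ are all distinct.

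Consider the weak$^*$ compact set
\[
S=\{(a,0):|a|=1\}\cup\{\pm(\beta'(t),\pm\zeta(t)):t\in E\}\subset\R^2\oplus Z^*,
\]
where the two signs are independent. Let $D$ be its weak$^*$ closed convex hull, and let $C=D\cap(\R^2\oplus Y_0)$. This is a closed, bounded, symmetric, convex subset of $X$. It contains all difference quotients of the two paths $(\beta,\pm\eta)$.

For $|a|=1$, the points of $D$ with first component $a$ form a face of $D$. By Milman's theorem, the extreme points of this face belong to $S$. So the face is either $\{(a,0)\}$ or $\{a\}\times[-\zeta(t),\zeta(t)]$ for some $t\in E$. As $\zeta(t)\notin Y_0$ for $t\in E$, we obtain
\begin{equation}\label{eq:face}
(a,y)\in C,\ |a|=1\quad\Longrightarrow\quad y=0.
\end{equation}

Let $\nu_m$ be the Minkowski functional of $C+\frac1mB_X$. Let $\mu_m$ be the sum of $\frac m{m+1}\nu_m$ and a positive multiple of an equivalent strictly convex norm, the multiple being so small that $\mu_m\le1$ on $C$. Each $\mu_m$ is an equivalent strictly convex norm. Since $\nu_m$ increases with $m$, we have $C=\bigcap_m\{\mu_m\le1\}$. Define
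\[
\Phi(a,y)=|a|^2+\sum_mc_m\bigl(\mu_m(a,y)-1\bigr)_+^2,
\]
where the numbers $c_m>0$ are so small that the series converges uniformly on bounded sets. Then $\{\Phi\le1\}$ is the unit ball of an equivalent norm on $X$.

This norm is strictly convex. Indeed, on a nondegenerate segment in $\{\Phi=1\}$ every summand of $\Phi$ is affine. Hence $a$ and all the functions $(\mu_m-1)_+$ are constant on the segment. Strict convexity of $\mu_m$ forces $(\mu_m-1)_+=0$. So the segment lies in $C$ and has $|a|=1$, which contradicts \eqref{eq:face}.

The new unit ball contains $C$, and the new norm satisfies $\|(a,y)\|\ge|a|=\|(a,0)\|$. In the half-space $\{a_2>0\}$ we therefore have $d=a_2$, and the projection onto the hyperbolic half-plane does not increase quasihyperbolic length. The paths $(\beta,\eta)$ and $(\beta,-\eta)$ are $1$-Lipschitz, so their quasihyperbolic lengths are at most that of $\beta$. They are thus two different geodesics with the same endpoints.
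\end{proof}

\section{Smoothness of geodesics}

The following is our main result. In (b) and (c), smoothness holds up to and including the endpoints.

\begin{theorem}\label{thm:main}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is strongly convex, that is, the norm of $X^*$ is Fr\'echet differentiable away from the origin.
\item[(b)] For every locally Lipschitz weight $w$ on a domain of $X$, every $w$-geodesic is $C^1$.
\item[(c)] Every quasihyperbolic geodesic in every domain of $X$ is $C^1$.
\item[(d)] Every quasihyperbolic geodesic in every convex domain of $X$ is differentiable except possibly at its endpoints.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:modulus}
Let $\gamma$ be a quasihyperbolic geodesic in a domain $\Omega$ of a uniformly convex space $X$. Then $\gamma$ is $C^1$. With $\eps=\|\gamma'(s)-\gamma'(t)\|$ and $k=k_\Omega(\gamma(s),\gamma(t))$, we have
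\[
2\delta_X(\eps)\le\eps\,(e^{k/2}-1).
\]
If $X$ has power type $q$, then $\gamma$ is $C^{1,1/(q-1)}$. This exponent is optimal for every $q\ge2$.
\end{corollary}

In particular, Martin's $C^{1,1}$ regularity holds in $L^p$ for $1<p\le2$. For comparison, the estimates in \cite{RT} give the exponent $1/q$.

We need three lemmas. The first is a nonsmooth Euler--Lagrange equation of the kind familiar from optimal control \cite{Clarke}. It has a short direct proof in our setting.

\begin{lemma}\label{lem:dual}
Let $X$ be reflexive, let $w$ be locally Lipschitz, and let $\gamma\colon[0,L]\to\Omega$ be a unit speed $w$-geodesic. Let $\Lambda$ be a bounded measurable function with
\[
\limsup_{z\to\gamma(t)}\frac{|w(z)-w(\gamma(t))|}{\|z-\gamma(t)\|}\le\Lambda(t).
\]
Then there is $p\colon[0,L]\to X^*$ such that
\[
\|p(t)\|=w(\gamma(t)),\qquad\|p(t)-p(s)\|\le\int_s^t\Lambda\qquad(s\le t),
\]
and $\langle p(t),\gamma'(t)\rangle=w(\gamma(t))$ for a.e.\ $t$.
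\end{lemma}

\begin{proof}
For $v,a\in X$, let $D(v;a)=\lim_{\eps\downarrow0}(\|v+\eps a\|-\|v\|)/\eps$. On $L^1([0,L];X)^2$ define the continuous sublinear functional
\[
Q(a,b)=\int_0^L\bigl(w(\gamma)D(\gamma';a)+\Lambda\|b\|\bigr)\,dt .
\]
Let $\phi\colon[0,L]\to X$ be Lipschitz and vanish at both ends. For small $\eps>0$,
\[
0\le\int_0^L\frac{w(\gamma+\eps\phi)\|\gamma'+\eps\phi'\|-w(\gamma)}{\eps}\,dt .
\]
The integrands are uniformly bounded, so Fatou's lemma gives $Q(\phi',\phi)\ge0$.

By the Hahn--Banach theorem, some linear functional dominated by $Q$ vanishes on all such pairs $(\phi',\phi)$. Represent it by $p,p_1\in L^\infty([0,L];X^*)$. The domination gives $\|p\|\le w(\gamma)$ and $\|p_1\|\le\Lambda$ a.e. Testing it with $(a,b)=(-\gamma',0)$ gives $\int\langle p,\gamma'\rangle\ge\int w(\gamma)$. Hence $\langle p,\gamma'\rangle=\|p\|=w(\gamma)$ a.e.

Finally, the identity $\int(\langle p,\phi'\rangle+\langle p_1,\phi\rangle)=0$ says that $p'=p_1$ in the sense of distributions. The continuous representative of $p$ has the required properties.
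\end{proof}

The second lemma produces geodesics in half-spaces. For the two-dimensional case, compare \cite{Grib}.

\begin{lemma}\label{lem:half}
Let $X$ be reflexive and strictly convex. Let $f,g\in X^*$ be linearly independent, with $\|f\|=1$. Put
\[
N(\lambda)=\|f+\lambda g\|,\qquad\gamma(\lambda)=\int_0^\lambda\frac{u(f+\tau g)}{N(\tau)^2}\,d\tau .
\]
Then every subarc of $\gamma$ is a quasihyperbolic geodesic of the half-space $\{g<1\}$.
\end{lemma}

\begin{proof}
The integrand is weakly continuous and locally bounded, hence locally Bochner integrable. Put $r=1-g$ and $p(\lambda)=f+\lambda g$. Since $N'=g(u(p))$, we have $r(\gamma)=1/N>0$. Also $\|\gamma'\|/r(\gamma)=1/N$ and $\langle p,\gamma'\rangle=r(\gamma)$ a.e.

The weight $1/r$ is a constant multiple of $1/d$. Suppose that a path $\sigma$ from $\gamma(a)$ to $\gamma(b)$ has $\ell_{1/r}(\sigma)=c\,\ell_{1/r}(\gamma|_{[a,b]})$ with $c<1$. Parametrize it on $[a,b]$ so that $\|\sigma'\|=c\,r(\sigma)/N$ a.e. Then, a.e.,
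\[
\frac d{d\lambda}\langle p,\sigma-\gamma\rangle\le\bigl(r(\gamma)-r(\sigma)\bigr)+c\,r(\sigma)-r(\gamma)=(c-1)r(\sigma)<0.
\]
This is impossible, because $\sigma-\gamma$ vanishes at $a$ and $b$.
\end{proof}

The third lemma shows that in infinite dimensions the distance to the boundary can be prescribed on a compact convex set.

\begin{lemma}\label{lem:realize}
Let $\dim X=\infty$, let $\rho\colon X\to\R$ be concave and $1$-Lipschitz, and let $K$ be a nonempty compact convex set on which $\rho>0$. Then there is a bounded convex domain $\Omega\supset K$ with $d\le\rho$ on $\Omega$ and $d=\rho$ on $K$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the open balls with centre $x\in K$ and radius $\rho(x)$. It is bounded, and it is convex because $\rho$ is concave. Clearly $d\ge\rho$ on $K$.

Fix $z\in\Omega$ and $\eps>0$. Choose $g\in B_{X^*}$ with $\rho(x)\le\rho(z)+g(x-z)$ for all $x$. Choose a finite-dimensional subspace $F$ with $K-z\subset F+\eps B_X$. Since $F^\perp\ne\{0\}$, there is $h\in F^\perp$ with $\|g+h\|=1$, and then $\|h\|\le2$. Thus $\tilde g=g+h$ satisfies
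\[
\rho(x)\le\rho(z)+\tilde g(x-z)+2\eps\qquad(x\in K).
\]
If $x\in K$ and $\|y-x\|<\rho(x)$, it follows that
\[
\tilde g(y-z)>\tilde g(x-z)-\rho(x)\ge-\rho(z)-2\eps .
\]
So $\Omega$ lies in a half-space whose boundary is at distance $\rho(z)+2\eps$ from $z$. Hence $d(z)\le\rho(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). The function $p$ of Lemma \ref{lem:dual} is continuous and does not vanish, and $\gamma'=u(p)$ a.e. By strong convexity, $u(p)$ is norm continuous on $[0,L]$. As $\gamma$ is the integral of its derivative, (b) follows. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear.

Now suppose that $X$ is not strongly convex. In each of three cases we construct a convex domain and a geodesic which is not differentiable at an interior point.

\smallskip
\noindent\emph{Case 1: $X$ is not strictly convex.} Choose $f\in S_{X^*}$ and distinct $v,v'\in S_X$ with $f(v)=f(v')=1$. In the half-space $\{1+f>0\}$, the polygon with vertices $-v/2,\,0,\,v'/2$ has quasihyperbolic length $\log3$. This equals the change of $\log d$ between its endpoints. So the polygon is a geodesic, and it has a corner at $0$.

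\smallskip
\noindent\emph{Case 2: $X$ is reflexive and strictly convex.} There are $f\in S_{X^*}$, $\eps>0$ and $u_n\in B_X$ such that $f(u_n)\to1$ and $\|u_n-u_0\|\ge\eps$ for $n\ge1$, where $u_0=u(f)$. Then $u_n\to u_0$ weakly. Choose $h_n\in S_{X^*}$ with $h_n(u_n-u_0)\ge\eps$. For $g\in X^*$ and $s>0$ with $s\|g\|<1$, put
\[
A_g(s)=\frac1s\int_0^s\bigl(u(f+\lambda g)-u_0\bigr)\,d\lambda .
\]
Let $G_m$ be the set of all $g$ such that $\|A_g(s)\|>\eps/2$ for some admissible $s<1/m$. The map $g\mapsto A_g(s)$ is norm-to-weak continuous, so $G_m$ is open.

We show that $G_m$ is dense. Fix $g\in X^*$ and $\eta>0$. By G\^ateaux differentiability there is $s\in(0,1/m)$ such that $s(\|g\|+\eta)<1$ and
\[
\|f+\lambda g\|\le1+\lambda g(u_0)+\lambda\eta\eps/4\qquad(0<\lambda\le s).
\]
Let $g_n=g+\eta h_n$ and $v_n=u(f+\lambda g_n)$. From $(f+\lambda g_n)(v_n)\ge(f+\lambda g_n)(u_n)$ we get
\[
\lambda\eta\,h_n(v_n-u_0)\ge\lambda\eta\eps+(f+\lambda g)(u_n)-\|f+\lambda g\|.
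\]
Since $(f+\lambda g)(u_n)\to1+\lambda g(u_0)$, we have $\liminf_nh_n(v_n-u_0)\ge3\eps/4$ for each $\lambda\in(0,s]$. By Fatou's lemma, $h_n(A_{g_n}(s))>\eps/2$ for large $n$. For such $n$, $g_n\in G_m$ and $\|g_n-g\|=\eta$. This proves density.

By Baire's theorem there is $g\in\bigcap_mG_m$. It is not a multiple of $f$, since otherwise $A_g=0$. Let $\gamma$ be the geodesic of Lemma \ref{lem:half}. As $N(\lambda)\to1$ when $\lambda\to0$,
\[
\gamma(s)/s=u_0+A_g(s)+o(1)\qquad(s\downarrow0),
\]
where the error is small in norm. Here $A_g(s)$ tends to zero weakly but not in norm. So $\gamma$ is not differentiable at $0$. The arc length $\int_0^\lambda N^{-2}$ is a $C^1$ change of parameter with positive derivative, so the same holds for the unit speed parametrization.

\smallskip
\noindent\emph{Case 3: $X$ is not reflexive.} By James's theorem, some $f\in S_{X^*}$ does not attain its norm. Let $H=\{f=1\}$. We first construct a weight for which there is a shortest path from $0$ to $H$. The perturbation scheme follows the idea of the Borwein--Preiss variational principle \cite{BP}.

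Let $r\colon X\to\R$ be $1$-Lipschitz with $r(0)=10$. Let $m(r)$ be the infimum of $\ell_{1/r}$ over the paths from $0$ to $H$ in $\{r>0\}$. On $4B_X$ we have $6\le r\le14$. A segment of length at most $2$ shows that $m(r)\le1/4$, while a path of length greater than $4$ has $\ell_{1/r}\ge4/14>1/4$. So $m(r)$ is also the infimum over the family $\mathcal P$ of paths from $0$ to $H$ of length at most $4$.

Put $r_0=10+f/2$ and $\eps_n=1/(8\,n!)$. Inductively, choose $\gamma_n\in\mathcal P$ with
\[
\ell_{1/r_{n-1}}(\gamma_n)\le m(r_{n-1})+\eps_{n+1}.
\]
Let $K_n$ be the closed convex hull of its image, which is compact, and set
\[
r_n=r_{n-1}-\eps_n\dist(\cdot,K_n).
\]
The limit is $r=10+f/2-\psi$, where $\psi$ is convex and $\frac14$-Lipschitz, and $\psi(0)=0$. On $4B_X$ we have $0\le r_n-r\le8\eps_{n+1}$, and on $\gamma_n$ we have $r_n=r_{n-1}$. Hence
\begin{equation}\label{eq:upper}
m(r)\le\ell_{1/r}(\gamma_n)\le m(r_{n-1})+2\eps_{n+1}.
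\end{equation}

For $\sigma\in\mathcal P$, let $D_n(\sigma)$ be the maximum of $\dist(\cdot,K_n)$ on $\sigma$. Since $\sigma$ starts in $K_n$, we have $\int_\sigma\dist(\cdot,K_n)\,ds\ge D_n(\sigma)^2/2$. On $4B_X$ we also have $1/r\ge1/r_{n-1}+\eps_n\dist(\cdot,K_n)/196$. Therefore
\begin{equation}\label{eq:lower}
\ell_{1/r}(\sigma)\ge m(r_{n-1})+\eps_nD_n(\sigma)^2/392 .
\end{equation}
Let $\sigma_j\in\mathcal P$ be a minimizing sequence for $m(r)$. By \eqref{eq:upper} and \eqref{eq:lower},
\[
\limsup_jD_n(\sigma_j)^2\le\frac{784}{n+1}\qquad\text{for every }n.
\]
Thus the union of the images of the $\sigma_j$ is totally bounded. The Arzel\`a--Ascoli theorem and the lower semicontinuity of weighted length give a path $\gamma$ which attains $m(r)$.

Parametrize $\gamma$ by arc length on $[-L,0]$, and put $z_0=\gamma(0)\in H$. By minimality, $f(\gamma(-s))<1$ for $s>0$, and $\gamma|_{[-s,0]}$ is a shortest path from $\gamma(-s)$ to $H$. Its weighted length is $(1+o(1))s/r(z_0)$ as $s\downarrow0$. We compare it with segments from $\gamma(-s)$ to $H$ whose length is close to $\dist(\gamma(-s),H)=f(z_0-\gamma(-s))\le s$. This gives
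\begin{equation}\label{eq:transversal}
\lim_{s\downarrow0}f\Bigl(\frac{z_0-\gamma(-s)}s\Bigr)=1 .
\end{equation}

Next we make $z_0$ an interior point of a geodesic. Let $Rz=2z_0-z$. This isometry preserves $H$. The function $\rho=\min(r,r\circ R)$ is concave, $1$-Lipschitz and $R$-invariant. We have
\[
r(Rz)-r(z)\ge f(z_0-z)-\tfrac12\|z_0-z\|.
\]
So \eqref{eq:transversal} gives $s_0>0$ such that $\rho=r$ on $\gamma([-s_0,0])$. Define $\Gamma\colon[-s_0,s_0]\to X$ by
\[
\Gamma(-s)=\gamma(-s),\qquad\Gamma(s)=R\gamma(-s)\qquad(0\le s\le s_0).
\]

Any path in $\{\rho>0\}$ with the same endpoints as $\Gamma$ meets $H$. Cut it at a point of $H$, and reflect and reverse the second part. This gives two paths from $\gamma(-s_0)$ to $H$. Since $\rho\le r$, the original path has
\[
\ell_{1/\rho}\ge2\ell_{1/r}(\gamma|_{[-s_0,0]})=\ell_{1/\rho}(\Gamma).
\]

Let $K$ be the closed convex hull of the image of $\Gamma$. By concavity, $\rho\ge6$ on $K$. Let $\Omega$ be the convex domain given by Lemma \ref{lem:realize}. Then $1/d\ge1/\rho$ in $\Omega$, with equality on $\Gamma$. Hence $\Gamma$ is a quasihyperbolic geodesic of $\Omega$. If $\Gamma'(0)$ existed, it would belong to $B_X$, and \eqref{eq:transversal} would give $f(\Gamma'(0))=1$. This is impossible, since $f$ does not attain its norm.
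\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:modulus}]
Uniformly convex spaces are strongly convex, so $\gamma$ is $C^1$. Write $d_t=d(\gamma(t))$, and apply Lemma \ref{lem:dual} with $\Lambda(t)=d_t^{-2}$. Let $s<t$. The unit functional $d_sp(s)$ takes the value $1$ at $\gamma'(s)$. Its value at $\gamma'(s)+\gamma'(t)$ is at most $2-2\delta_X(\eps)$, so its value at $\gamma'(s)-\gamma'(t)$ is at least $2\delta_X(\eps)$. Exchanging $s$ and $t$ and adding, we get
\[
2\delta_X(\eps)\Bigl(\frac1{d_s}+\frac1{d_t}\Bigr)\le\langle p(s)-p(t),\gamma'(s)-\gamma'(t)\rangle\le\eps\int_s^t\frac{d\tau}{d_\tau^2}.
\]
The function $\log d$ is $1$-Lipschitz for $k_\Omega$. Splitting the arc at its quasihyperbolic midpoint, we see that the last integral is at most $(e^{k/2}-1)(1/d_s+1/d_t)$. This proves the inequality. For power type $q$, it gives $\eps^{q-1}\le C|s-t|$ along $\gamma$.

The plane $\ell_q^2$ has power type $q$ for $q\ge2$. In Lemma \ref{lem:half}, take the coordinate functionals as $f$ and $g$. The second coordinate of the unit tangent is then asymptotic to $\lambda^{1/(q-1)}$ as $\lambda\downarrow0$. So the exponent cannot be improved.
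\end{proof}

We end with H\"older weights. Part (a) below extends \cite[Theorem 3.1]{RT} and weakens \eqref{eq:dini}. Part (b) shows that the Lipschitz assumption in Theorem \ref{thm:main}(b) cannot be replaced by any H\"older condition.

\begin{theorem}\label{thm:holder}
\textup{(a)} Suppose that $X$ is uniformly convex and
\begin{equation}\label{eq:loglog}
\sum_n\delta_X^{-1}\bigl(2^{-2^n}\bigr)<\infty .
\end{equation}
If $w$ is H\"older continuous on compact sets, then every $w$-geodesic is $C^1$.

\textup{(b)} For each $\alpha\in(0,1)$ there is a normed plane $X$ with
\[
\delta_X(\eps)\ge\exp(-\exp(C/\eps))
\]
for some $C$, and an $\alpha$-H\"older weight on a disc in $X$, such that some geodesic is not differentiable at an interior point.
\end{theorem}

Condition \eqref{eq:loglog} holds if $\delta_X(\eps)\ge\exp(-\exp(C\eps^{-\beta}))$ with $\beta<1$. On this scale the theorem is therefore sharp. We do not claim that \eqref{eq:loglog} is necessary in each individual space.

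\begin{proof}
(a) As in \cite{RT,DLM}, we compare chords at successive scales, but our scales decrease doubly exponentially. Let $\gamma\colon[0,L]\to\Omega$ be a unit speed geodesic. Its short chords lie in a compact subset of $\Omega$, on which $w$ is $\alpha$-H\"older for some $\alpha\in(0,1]$. For an interval $I\subset[0,L]$, let $u_I\in B_X$ be the mean of $\gamma'$ over $I$. Comparing $\gamma|_I$ with its chord gives $\|u_I\|\ge1-C|I|^\alpha$ for short $I$.

Let $f\in S_{X^*}$ satisfy $f(u_I)=\|u_I\|$. Since $1-f(\gamma')\ge0$ a.e., every subinterval $J\subset I$ satisfies
\[
|J|(1-f(u_J))\le|I|(1-f(u_I))\le C|I|^{1+\alpha}.
\]
Put $\kappa=1+\alpha/2$. If $|J|=|I|^\kappa$, it follows that $\|u_I+u_J\|/2\ge1-C|I|^{\alpha/2}$. Hence
\[
\|u_I-u_J\|\le\delta_X^{-1}(C|I|^{\alpha/2}).
\]

Let $h_n=2^{-\kappa^n}$. For large $n$, let $T_n(t)$ be the mean of $\gamma'$ over $[t-h_nt/L,\ t+h_n(1-t/L)]$. These intervals are nested, contain $t$, and have length $h_n$. Each $T_n$ is continuous on $[0,L]$. Choose an integer $N$ with $\kappa^N>2$. For large $n$,
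\[
\sup_t\|T_n(t)-T_{n+1}(t)\|\le\delta_X^{-1}(Ch_n^{\alpha/2})\le\delta_X^{-1}\bigl(2^{-2^{\lfloor n/N\rfloor}}\bigr).
\]
By \eqref{eq:loglog}, $T_n$ converges uniformly. The limit is continuous and equals $\gamma'$ a.e., so $\gamma$ is $C^1$.

\smallskip
(b) Now let $\kappa=3/(1-\alpha)$ and $h_n=2^{-\kappa^n}$. The constants $c,C>0$ below depend only on $\alpha$. On $X=\C$ define
\[
\|z\|_m=2^{-m-2}\sum_{j=1}^{2^{m+2}}\bigl|\operatorname{Im}\bigl(e^{-i\pi j2^{-m-2}}z\bigr)\bigr|,\qquad\|z\|=\sum_{m\ge0}h_{2^m+1}\|z\|_m .
\]
Two unit vectors $x,y$ at distance $\eps$ make a Euclidean angle of at least $c\eps$. So, for some $m$ with $2^m\le C/\eps$, one of the lines $\R e^{i\pi j2^{-m-2}}$ separates them and has distance at least $c\eps$ from both. The corresponding term of the norm gives $2-\|x+y\|\ge c\eps2^{-m}h_{2^m+1}$. This proves the bound for $\delta_X$.

Put $\theta_1=0$, and
\[
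\theta_{n+1}=\theta_n+(-1)^m\pi2^{-m-2}\qquad(2^m\le n<2^{m+1}).
\]
The angles $\theta_n$ move back and forth between $0$ and $\pi/4$. For $2^m\le n<2^{m+1}$, the norms $\|\cdot\|_k$ with $k\le m$ are linear on the sector between $\theta_n$ and $\theta_{n+1}$. The remaining coefficients have sum at most $2h_{n+2}$. Thus, for $z,z'$ in this sector,
\begin{equation}\label{eq:flat}
\|z\|+\|z'\|-\|z+z'\|\le Ch_{n+2}(|z|+|z'|).
\end{equation}

Let $\varphi\colon\R\to\R$ be the odd Lipschitz function with slope $\tan\theta_n$ on $[h_{n+1},h_n]$ and slope $0$ on $[h_1,\infty)$. Let $\Gamma$ be its graph, and set
\[
D(z)=|\operatorname{Im}z-\varphi(\operatorname{Re}z)|,\qquad w=1+D^\alpha,\qquad I_n=[h_n/4,\,3h_n/4].
\]
The weight $w$ is $\alpha$-H\"older. Fix a large $n_0$. By compactness, in a sufficiently large disc there is a $w$-geodesic $\sigma$ from the point of $\Gamma$ over $-h_{n_0}/2$ to the point of $\Gamma$ over $h_{n_0}/2$.

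We construct nested subarcs $\sigma_n$, $n\ge n_0$, such that $\sigma_n$ runs from a point of $\Gamma$ over $-I_n$ to a point of $\Gamma$ over $I_n$. Start with $\sigma_{n_0}=\sigma$, and suppose that $\sigma_n$ is given. The arc of $\Gamma$ with the same endpoints consists of segments in the directions $\theta_n$ and $\theta_{n+1}$, and of a middle part of length at most $Ch_{n+2}$. By \eqref{eq:flat}, its length exceeds that of its chord by at most $Ch_{n+2}$. Since $w=1$ on $\Gamma$ and $\sigma_n$ is a geodesic,
\[
\int_{\sigma_n}D^\alpha\,ds\le Ch_{n+2}.
\]
The Lipschitz function $D$ vanishes at the initial point of $\sigma_n$. Hence $\max_{\sigma_n}D^{1+\alpha}\le Ch_{n+2}$, and so $D\le t_0:=Ch_{n+2}^{1/2}$ on $\sigma_n$.

The arc $\sigma_n$ contains a subarc crossing the vertical strip over $-I_{n+1}$, and a later one crossing the strip over $I_{n+1}$. We choose each of them to stay inside its strip. Let $\tau$ be either one. Its length is at least $ch_{n+1}$, and $\Gamma$ is straight in the strip. We claim that $\tau$ meets $\Gamma$.

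Suppose that a subarc $\tau'\subset\tau$ has $D\le t\le t_0$ at both ends. Compare it with the path which goes vertically to $\Gamma$, follows $\Gamma$, and goes vertically to the other end. This gives $\int_{\tau'}D^\alpha\,ds\le Ct$. So the part of $\tau'$ where $D>t/2$ has length at most $Ct^{1-\alpha}$. If $\tau'$ is longer than this, we can trim at most this much length from its ends and obtain a subarc with $D\le t/2$ at both ends. We repeat the step for $t=2^{-j}t_0$, $j\ge0$, starting from $\tau$. The total length removed is at most
\[
Ct_0^{1-\alpha}\le Ch_{n+1}^{3/2}.
\]
For large $n_0$ this is less than the length of $\tau$, so the process never stops. The endpoints converge to points with $D=0$. This proves the claim and gives $\sigma_{n+1}$.

The arcs $\sigma_n$ have length at most $Ch_n$. They shrink to an interior point of $\sigma$, situated at the origin. The terminal point $Q_n$ of $\sigma_n$ satisfies $|Q_n|\ge h_n/4$ and $\arg Q_n-\theta_n\to0$. The corresponding difference quotients of $\sigma$ are therefore bounded away from zero, and their arguments do not converge. Hence $\sigma$ is not differentiable at this point.
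\end{proof}

\end{document}
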